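\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbf E}
\newcommand{\F}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Persistent holes of arbitrary shape for an analytic function with diffusing coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let the coefficients of the planar Gaussian analytic function evolve as independent Ornstein-Uhlenbeck processes. For a compact set $K$, let $M(K)$ be the largest expected exit time of Brownian motion from $K$. Whenever $M(K)>0$, we show that the zeros avoid the dilate $RK$ throughout $[0,T]$ with probability $\exp(-Te^{(M(K)+o(1))R^2})$. For every smoothly bounded domain, of any connectivity, we find the logarithm of this probability up to a factor $1+o(1)$, uniformly for $T$ bounded away from zero. For smooth convex domains the prefactor is expressed through the conformal radius and the Hessian of the torsion function at its maximum. For an annulus the prefactor oscillates with $R$.
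\end{abstract}

\section{Introduction}

This paper concerns the zeros of the time dependent planar Gaussian analytic function
\begin{equation}
f(z,t)=\sum_{n=0}^\infty a_n(t)\frac{z^n}{\sqrt{n!}},\qquad a_n(t)=e^{-t/2}B_n(e^t),
\end{equation}
where the $B_n$ are independent complex Brownian motions with $\E|B_n(t)|^2=t$. Dynamics of this kind go back to Peres and Vir\'ag \cite{PV}. For a compact set $K\subset\C$, let $H(T,K)$ be the event that $f$ does not vanish on $K\times[0,T]$.

At a single time the hole event is well studied. For the disk $D_R=\{|z|\le R\}$, Sodin and Tsirelson \cite{ST} showed that $-\log\PP(H(0,D_R))$ has order $R^4$, and Nishry \cite{Ni} found the leading constant. The zeros conditioned on a hole were described by Ghosh and Nishry \cite{GN} for disks, and by Nishry and Wennman \cite{NW} for smooth Jordan domains, where the answer comes from an obstacle problem. Keeping a hole open is far more expensive than creating it. Hough \cite{Ho} proved that the upper and lower limits of $-T^{-1}\log\PP(H(T,D_R))$ as $T\to\infty$ lie between
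\begin{equation}\label{hough}
e^{(\frac13-o(1))R^2}\qquad\text{and}\qquad e^{(\frac12+o(1))R^2}.
\end{equation}
We know of no published improvement. For other shapes, (\ref{hough}) gives only what follows by comparison with inscribed and circumscribed disks.

We determine how the cost depends on the shape. Let $\tau_K$ be the exit time from $K$ of planar Brownian motion with generator $\frac12\Delta$, and put
\[
M(K)=\sup_{z}\E_z\tau_K .
\]
Throughout, $T_*>0$ is arbitrary and fixed.

\begin{theorem}\label{main}
For every compact $K\subset\C$ and every $T>0$,
\begin{equation}\label{universal}
\PP(H(T,K))\le \exp\Big[-\frac T8\big(e^{M(K)}-4\big)\Big].
\end{equation}
If $M(K)>0$, then as $R\to\infty$, uniformly in $T\ge T_*$,
\begin{equation}\label{exponent}
-\log\PP(H(T,RK))=T\,e^{(M(K)+o(1))R^2}.
\end{equation}
\end{theorem}

No regularity or connectedness is assumed. The unit disk has $M=\frac12$, so the second exponent in (\ref{hough}) is the true one. An ellipse with semi-axes $a,b$ has $M=a^2b^2/(a^2+b^2)$. In particular its exponent stays below $b^2$, however large its area.

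For smooth shapes we obtain an asymptotic equivalent. By a {\it smooth domain} we mean a bounded connected open set $G$ with $C^\infty$ boundary. Its {\it torsion function} $w$ solves $\Delta w=-2$ in $G$ with $w=0$ on $\partial G$, and $M(\overline G)=\max w$. For any function $F$ write
\[
F^*(z)=|F(z)|e^{-|z|^2/2}.
\]
The shape enters through the deterministic quantity
\begin{equation}\label{J}
J_R(G)=\inf_F\ \frac1\pi\int_{RG}F^*(z)^2\,d^2z\ \int_{\partial (RG)}\frac{ds}{F^*(z)^{2}},
\end{equation}
where $F$ is holomorphic in $RG$, and continuous and zero free on its closure. We also need an absolute constant. Let $X(z,t)=e^{-|z|^2/2}\sum_n B_n(t)z^n/\sqrt{n!}$. For real $x,y$ the covariance of $X(x,s)$ and $X(y,t)$ is $\min(s,t)e^{-(x-y)^2/2}$. For bounded $E\subset\R$ set
\begin{equation}\label{kappa}
\mu(E)=\lim_{T\to\infty}-\frac1T\log\PP\big(|X|\le1\text{ on }E\times[0,T]\big),\qquad
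\kappa=\lim_{L\to\infty}\frac{\mu([0,L])}{L}.
\end{equation}
We shall see that these limits exist and that $0<\kappa<\infty$.

\begin{theorem}\label{main2}
For every smooth domain $G$, as $R\to\infty$, uniformly in $T\ge T_*$,
\begin{equation}
-\log\PP(H(T,R\overline G))=(2+o(1))\arccosh(e^{T/2})\sqrt{\kappa J_R(G)} .
\end{equation}
\end{theorem}

Since $2\arccosh(e^{T/2})\sim T$ as $T\to\infty$, the cost per unit time is asymptotic to $\sqrt{\kappa J_R(G)}$. The next statement evaluates it in two cases.

\begin{proposition}\label{eval}
Let $G$ be a smooth domain and $M=\max w$.
\begin{itemize}
\item[(i)] Suppose that $G$ is simply connected, that $w=M$ at a single point $z_0$, and that $\det\nabla^2w(z_0)\ne0$. If $r_0$ is the conformal radius of $G$ at $z_0$, then
\[
J_R(G)\sim\frac{2\pi r_0}{\sqrt{\det\nabla^2w(z_0)}}\,R\,e^{2MR^2}.
\]
\item[(ii)] If $G=\{a<|z|<b\}$ and $\alpha=(b^2-a^2)/(2\log(b/a))$, then
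\[
J_R(G)\sim(2\pi)^{3/2}\sqrt\alpha\,R^2e^{2MR^2}
\min_{\theta\in\Z-\alpha R^2}\big[a(\alpha/a^2)^\theta+b(\alpha/b^2)^\theta\big].
\]
\end{itemize}
\end{proposition}

Part (i) covers all smooth convex domains, for which $\sqrt w$ is concave \cite{ML} and the maximum is nondegenerate \cite{St}. For the disk it gives the rate $\sqrt{2\pi\kappa R}\,e^{R^2/2}$. The minimum in (ii) is a nonconstant periodic function of $R^2$. As in Widom's theory of extremal polynomials \cite{Wi}, the oscillation is caused by integer winding numbers. We have no closed form for $\kappa$, and we do not obtain the prefactor for domains with corners.

The lower bounds on the probability refine the strategy of \cite{Ho}, in which $a_0$ is kept large and many other coefficients small. We keep $f$ close to a large multiple of a near minimizer in (\ref{J}). The upper bounds come from Hardy type inequalities for the Dirichlet form of the process. The main difficulty there is that the set of zero free functions is not convex, so a rapidly oscillating profile might leave more room for the noise than a smooth one. We exclude this by means of the sharp Ohsawa-Takegoshi theorem.

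Section \ref{sec:est} lists the estimates for Brownian motion that we need. Section \ref{sec:ext} treats the extremal problem (\ref{J}) and proves Proposition \ref{eval}. In section \ref{sec:compact} we prove (\ref{universal}) and deduce (\ref{exponent}) from Theorem \ref{main2}, which is proved in section \ref{sec:smooth}. The proofs of the estimates of section \ref{sec:est} are collected in section \ref{sec:proofs}.

\section{Estimates for Brownian motion}\label{sec:est}

We use three facts about a centered Gaussian measure and closed symmetric convex sets. Translating such a set does not increase its measure (Anderson \cite{An}). The measure of an intersection of such sets is at least the product of their measures (the Gaussian correlation inequality, Royen \cite{Ro}). Finally, for standard complex Gaussian coordinates, translating a symmetric set by $h$ multiplies its measure by at least $e^{-\|h\|^2}$. The last fact follows from the Cameron-Martin formula \cite{Bo} and Jensen's inequality.

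\begin{lemma}\label{small}
The limit $\mu(E)$ exists and is finite. For all $T,\varrho>0$,
\begin{equation}\label{sm1}
\PP(|X|\le\varrho\text{ on }E\times[0,T])\ge e^{-\mu(E)T/\varrho^2}.
\end{equation}
If $z:[0,L]\to\C$ satisfies $|z(x)-x|\le\delta\le1$, then
\begin{align}
\PP\big(|X(z(x),t)-X(x,t)|\le\varrho\ \ \forall x\in[0,L],\,t\le T\big)&\ge e^{-C_L\delta^2T/\varrho^2},\label{sm2}\\
\PP\big(|X(z(x),1)|\le\varrho\ \ \forall x\in[0,L]\big)&\ge e^{-C_L/\varrho}.\label{sm3}
\end{align}
\end{lemma}

\begin{lemma}\label{grid}
For each $\delta>0$ the eigenvalues of the matrices $\Gamma=(e^{-\delta^2(i-j)^2/2})_{i,j\le m}$ are at least some $c_\delta>0$ independent of $m$. The limit $\kappa$ exists and $0<\kappa<\infty$. For each $\eps>0$ there is a $\delta$, the reciprocal of an integer, such that
\[
\mu(\{\delta,2\delta,\dots,m\delta\})\ge(1-\eps)\kappa m\delta\qquad\text{whenever $m\delta$ is an integer.}
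\]
\end{lemma}

In the next two lemmas $V$ is a complex Hilbert space of dimension $m$, and $l_1,\dots,l_m$ are linearly independent complex linear forms on $V$. For $t\in\R^m$ let
\[
\Sigma(t)=\{h\in V:|l_i(h)|<e^{t_i}\ \forall i\}.
\]
We write $\lambda_1(\Sigma)$ for the lowest Dirichlet eigenvalue of $-\frac14\Delta$ in a bounded open set $\Sigma\subset V$.

\begin{lemma}\label{polya}
Let $P_1,\dots,P_m$ be holomorphic polynomials of degree $d\ge1$ on $V$ whose homogeneous parts of degree $d$ have modulus $e^{-dt_i}|l_i|^d$. Then
\[
\lambda_1(\{|P_i|<1\ \forall i\})\ge\lambda_1(\Sigma(t)).
\]
\end{lemma}

\begin{lemma}\label{convex}
There are $p_i\ge0$ with $\sum p_i=1$ such that $\lambda_1(\Sigma(t))\ge\lambda_1(\Sigma(0))\,e^{-2\sum p_it_i}$ for all $t\in\R^m$.
\end{lemma}

\section{The extremal problem}\label{sec:ext}

Fix a smooth domain $G$, put $M=\max w$ and $\Lambda=e^{MR^2}$, and let $R$ be large. Constants may depend on $G$. Choose a point $\zeta_j$ in each bounded component of $\C\setminus\overline G$. For $U$ harmonic in $G$ there are unique real numbers $\alpha_j(U)$ such that $U-\sum\alpha_j(U)\log|z-\zeta_j|$ is the real part of a holomorphic function. Let $Q=\{z\in G:\dist(z,\partial G)\ge d_0\}$. We take $d_0>0$ so small that the interior of $Q$ contains all maximum points of $w$, and that $|\alpha_j(U)|\le C\sup_Q|U|$. Write $\mathcal Pb$ for the harmonic extension of $b\in C(\partial G)$. The Poisson kernel is smooth and strictly positive on $Q\times\partial G$.

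Call a harmonic function $U$ {\it admissible} if
\[
\log F^*(Rz)=R^2w(z)+U(z)
\]
for some $F$ as in (\ref{J}). The function $v=w+|z|^2/2$ is harmonic, so this says that $U\in C(\overline G)$ and $\alpha_j(R^2v+U)\in\Z$ for all $j$. Let $Z_R=\int_Ge^{2R^2w}d^2z$ and $d\nu_R=Z_R^{-1}e^{2R^2w}d^2z$. Then $\nu_R(Q)\to1$, and
\begin{equation}\label{scaled}
J_R(G)=\frac{R^3Z_R}{\pi}\,j_R,\qquad j_R=\inf_{U\text{ admissible}}\ \int_Ge^{2U}d\nu_R\int_{\partial G}e^{-2U}ds .
\end{equation}

\begin{lemma}\label{reg}
\begin{itemize}
\item[(a)] We have $c\le j_R\le C$, and $cR\Lambda^2\le J_R(G)\le CR^3\Lambda^2$.
\item[(b)] For each $\eps>0$ there are admissible $U_R$, bounded in $C^\infty(\overline G)$ as $R\to\infty$, for which the product in (\ref{scaled}) is at most $(1+\eps)j_R$.
\item[(c)] Uniformly over admissible $U$ and $b\in C(\partial G)$ with $\sup_Q|U-\mathcal Pb|\le R^{-1/2}$,
\[
\int_Qe^{2U}d\nu_R\int_{\partial G}e^{-2b}ds\ge(1-o(1))j_R .
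\]
\end{itemize}
\end{lemma}

\begin{proof}
Some function $\sum c_j\log|z-\zeta_j|$ with $c_j\in[0,1)$ is admissible, so $j_R\le C_0$. Take $U,b$ as in (c), and call the product there $p$. We may assume $p\le C_0+1$. Adding a constant to both functions, we may also assume $\int e^{-2b}ds=1$. The negative part of $b$ then has integral at most $\frac12$, and $\mathcal Pb\le C$ at some point of $Q$. Hence $\int|b|\,ds\le C$. It follows that $|U|\le C$ on $Q$ and that $p\ge c$.

Let $b_\eta$ be the convolution of $b$, in arclength on each boundary curve, with a smooth probability density supported in $[-\eta,\eta]$. By Jensen's inequality $\int e^{-2b_\eta}ds\le1$. Also $|\mathcal Pb_\eta-\mathcal Pb|\le C\eta$ on $Q$. The function
\[
\tilde U=\mathcal Pb_\eta+\sum_j\alpha_j(U-\mathcal Pb_\eta)\log|z-\zeta_j|
\]
has the same $\alpha_j$ as $U$, so it is admissible. For fixed $\eta$ it is bounded in $C^\infty(\overline G)$. It differs by $O(\eta+R^{-1/2})$ from $U$ on $Q$ and from $b_\eta$ on $\partial G$. Since $\nu_R(G\setminus Q)\to0$, its product in (\ref{scaled}) is at most $(1+C\eta+o(1))p$. As $\eta$ is arbitrary, this gives (c).

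Applying the same argument to a near minimizer $U$, with $b=U|_{\partial G}$, gives (b) and $j_R\ge c$. The rest of (a) follows from $cR^{-2}\Lambda^2\le Z_R\le C\Lambda^2$.
\end{proof}

Let $\F$ be the Hilbert space of entire functions with $\|F\|^2=\frac1\pi\int_\C (F^*)^2d^2z<\infty$. The functions $z^n/\sqrt{n!}$ form an orthonormal basis. We next show that near minimizers can be taken in $\F$.

\begin{lemma}\label{entire}
Let $U_R$ be admissible and bounded in $C^\infty(\overline G)$. There is an $F\in\F$ with
\[
F^*(Rz)=(1+o(1))e^{R^2w(z)+U_R(z)}\ \text{ uniformly on }\overline G,\qquad
\|F\|^2=\frac{1+o(1)}\pi\int_{RG}(F^*)^2d^2z .
\]
\end{lemma}

\begin{proof}
Write $R^2v+U_R=\Re(R^2\Phi+\Phi_R)+\sum n_j\log|z-\zeta_j|$. Here $n_j=R^2\alpha_j(v)+O(1)$ are integers, and $\Phi,\Phi_R$ are holomorphic in $G$ and bounded in $C^\infty(\overline G)$. Extend $\Phi,\Phi_R$ smoothly across $\partial G$, with uniform bounds. Their $\bar\partial$ derivatives are $O(\rho^3)$, where $\rho=\dist(z,G)$. Let $\chi$ be a fixed smooth cutoff, equal to $1$ near $\overline G$ and supported in a small neighborhood of $\overline G$. Set
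\[
F_0(Rz)=\chi(z)\,e^{R^2\Phi(z)+\Phi_R(z)}\prod_j(z-\zeta_j)^{n_j}.
\]
By Hopf's lemma the outer normal derivative of $w$ is negative. So, if the neighborhood is small enough, outside $G$ we have
\[
F_0^*(Rz)\le Ce^{-cR^2\rho},\qquad(\bar\partial F_0)^*(Rz)\le CR\rho^3e^{-cR^2\rho}\le CR^{-5}.
\]
The function
\[
u(z)=\frac1\pi\int\frac{e^{\bar\zeta(z-\zeta)}}{z-\zeta}\,\bar\partial F_0(\zeta)\,d^2\zeta
\]
solves $\bar\partial u=\bar\partial F_0$. Moreover $u^*$ is at most the convolution of $(\bar\partial F_0)^*$ with the integrable function $e^{-|z|^2/2}/(\pi|z|)$. Thus $u^*\to0$ both uniformly and in $L^2$. On $R\overline G$ we have $F_0^*\ge c$. The integral of $(F_0^*)^2$ is at least $c\Lambda^2$ over $RG$ and is $O(R^2)$ over the complement. So $F=F_0-u$ has the stated properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{eval}]
By Lemma \ref{reg}(b) it suffices to consider functions $U$ in a bounded subset of $C^1(\overline G)$.

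(i) Laplace's method gives $Z_R\sim\pi\Lambda^2R^{-2}(\det\nabla^2w(z_0))^{-1/2}$ and $\int e^{2U}d\nu_R\sim e^{2U(z_0)}$. Let $\varphi$ map the unit disk conformally onto $G$ with $\varphi(0)=z_0$, so that $r_0=|\varphi'(0)|$. As in Szeg\H{o}'s extremal problem, Jensen's inequality gives
\[
\int_{\partial G}e^{-2U}ds=\int_{|z|=1}e^{-2U\circ\varphi+\log|\varphi'|}\,|dz|\ge2\pi r_0e^{-2U(z_0)},
\]
with equality when $2U\circ\varphi=\log|\varphi'|$. Hence $j_R\to2\pi r_0$.

(ii) Here $w=\alpha\log|z|-|z|^2/2+\text{const}$. It is maximal on $|z|=\sqrt\alpha$, where its second radial derivative is $-2$. So $Z_R\sim\pi\sqrt{2\pi\alpha}\,\Lambda^2/R$. Averaging $U$ over rotations preserves admissibility and increases neither integral in (\ref{scaled}). We may therefore take $U=\theta\log|z|$ with $\theta\in\Z-\alpha R^2$ bounded. The product is then $(1+o(1))\,2\pi\alpha^\theta(a^{1-2\theta}+b^{1-2\theta})$.
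\end{proof}

\section{Hole probability for compact sets}\label{sec:compact}

\subsection{The Dirichlet form}

Let $\gamma$ be the law of $f(\cdot,0)$. In integrals against $\gamma$, the letter $f$ denotes the variable of integration. The process $f(\cdot,t)$ is reversible, with Dirichlet form
\[
\EE(\phi)=\frac14\int\|\nabla\phi\|^2d\gamma,\qquad\phi\in W^{1,2}(\gamma).
\]
Here $\phi$ is real valued, and $\nabla\phi\in\F$ is the gradient in the real and imaginary parts of the coefficients; see \cite[Chapter 5]{Bo}.

Given a smooth domain $G$, let $\Omega$ be the set of entire functions without zeros in $G$. Let $\DD$ be the set of $\phi\in W^{1,2}(\gamma)$ which vanish almost everywhere off $\Omega$. The restriction of $\EE$ to $\DD$ is a closed form. Let $S_t$ be its semigroup, extended by zero on the orthogonal complement of $\DD$ in $L^2(\gamma)$. The forms $\EE(\phi)+n\int_{\Omega^c}\phi^2d\gamma$ increase to this form, so by the monotone convergence theorem for forms \cite{Si} their semigroups converge strongly to $S_t$ for $t>0$. The Feynman-Kac formula now gives $0\le S_t1\le1$ and
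\begin{equation}\label{FK}
\PP(H(T,\overline G))\le\lim_{n\to\infty}\E\exp\Big(-n\int_0^T1_{\Omega^c}(f(\cdot,t))\,dt\Big)=\int S_T1\,d\gamma .
\end{equation}

We estimate $\EE$ on finite dimensional slices. The unit vectors $k_z(\zeta)=e^{\bar z\zeta-|z|^2/2}$ of $\F$ satisfy $|\langle F,k_z\rangle|=F^*(z)$ and $k_z^*(\zeta)=e^{-|z-\zeta|^2/2}$. Let $V$ be the span of the $k_z$ at $m$ distinct points. Under $\gamma$ we have $f=g+h$, where $h$ is a standard complex Gaussian vector in $V$, and $g$ is independent of $h$ and vanishes at those points. For almost every $g$ the function $h\mapsto\phi(g+h)$ is a Sobolev function, and its gradient is the projection $\Pi_V\nabla\phi$. With $\psi(h)=\phi(g+h)e^{-\|h\|^2/2}$, integration by parts gives
\begin{equation}\label{ground}
\int_V\|\Pi_V\nabla\phi\|^2e^{-\|h\|^2}dh=\int_V\big(\|\nabla\psi\|^2+(\|h\|^2-2m)\psi^2\big)dh .
\end{equation}
Taking $V=\C k_z$, where $\|h\|=f^*(z)$, we get
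\begin{equation}\label{confine}
4\EE(\phi)\ge\int|\langle\nabla\phi,k_z\rangle|^2d\gamma\ge\int(f^*(z)^2-2)\phi^2d\gamma .
\end{equation}

Let $w(z_0)=M=\max w$, let $\omega$ be harmonic measure on $\partial G$ from $z_0$, and put $I(f)=\int(f^*)^{-2}d\omega$. Almost every $f$ has no zeros on $\partial G$. If in addition $f\in\Omega$, then $\log f^*-w$ is harmonic in $G$ and continuous on $\overline G$, and Jensen's inequality gives
\begin{equation}\label{jensen}
I(f)\ge e^{2M}f^*(z_0)^{-2}.
\end{equation}

\begin{lemma}\label{hardy}
If $e^M>2$, then $16\,\EE(\phi)\ge(1-4e^{-2M})\int I\phi^2d\gamma$ for all $\phi\in\DD$.
\end{lemma}

\begin{proof}
Fix $x\in\partial G$ and write $f=g+ck_x$, so that $g(x)=0$ and $|c|=f^*(x)$. Suppose that the circle $\{g+ck_x:|c|=r\}$ contains an $f$ with $f^*(z_0)>2r$. Since $k_x^*\le1$, we have $|g/k_x|>r$ at $z_0$. The image of $G$ under $-g/k_x$ is therefore open and connected, and it contains points of modulus both smaller and larger than $r$. So it contains an arc of $\{|c|=r\}$. On this arc $g+ck_x\notin\Omega$.

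Thus $\phi$ vanishes on an arc of almost every such circle. Writing $c=re^{i\theta}$, Wirtinger's inequality gives $\int(\partial_\theta\phi)^2d\theta\ge\frac14\int\phi^2d\theta$ there. The law of $c$ is rotation invariant and $\|\nabla\phi\|\ge|\partial_\theta\phi|/r$. Hence
\[
16\,\EE(\phi)\ge\int_{\{f^*(z_0)>2f^*(x)\}}\frac{\phi^2}{f^*(x)^2}\,d\gamma\ge\int\big(f^*(x)^{-2}-4f^*(z_0)^{-2}\big)_+\phi^2d\gamma .
\]
Integrate against $d\omega(x)$ and use (\ref{jensen}).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

First let $K=\overline G$ with $G$ a smooth domain. We may assume $e^M>4$. By (\ref{confine}), (\ref{jensen}) and Lemma \ref{hardy}, every $\phi\in\DD$ satisfies
\[
8\EE(\phi)\ge\int\Big(f^*(z_0)^2+\frac{e^{2M}-4}{4f^*(z_0)^2}-2\Big)\phi^2d\gamma\ge\big(\sqrt{e^{2M}-4}-2\big)\int\phi^2d\gamma .
\]
The last constant is at least $e^M-4$, so (\ref{universal}) follows from (\ref{FK}).

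For general $K$, let $K_\eps$ be its closed $\eps$-neighborhood. Choose a smoothly bounded open set containing $K$ whose closure lies in $K_\eps$. One of its components has $\max w\ge M(K)$. So $\PP(H(T,K_\eps))$ is at most the right side of (\ref{universal}). By continuity of $f$, the events $H(T,K_\eps)$ increase to $H(T,K)$ as $\eps\downarrow0$. This proves (\ref{universal}). Since $M(RK)=R^2M(K)$, it also proves one half of (\ref{exponent}).

The other half follows from Theorem \ref{main2} and Lemma \ref{reg}(a), once we find smooth domains $G\supset K$ with $M(\overline G)$ arbitrarily close to $M(K)$. Note first that $\tau_{K_\eps}\downarrow\tau_K$ for every path. If $z_\eps\to z$, then by translation and dominated convergence
\[
\E_{z_\eps}\tau_{K_\eps}\le\E_z\tau_{K_{\eps+|z-z_\eps|}}\to\E_z\tau_K .
\]
Hence $M(K_\eps)\downarrow M(K)$. The set $K_\eps$ has finitely many components, and we join them by finitely many segments. This does not change the exit time almost surely, because Brownian motion spends no time on the segments. A sufficiently small smooth connected neighborhood of the resulting compact set is the required $G$. \qed

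\section{Hole probability for smooth domains}\label{sec:smooth}

In this section $G$ is a fixed smooth domain, $G_R=RG$, and $\lambda=\sqrt{\kappa J_R(G)}$. By Lemma \ref{reg}(a),
\begin{equation}\label{size}
cR^{1/2}\Lambda\le\lambda\le CR^{3/2}\Lambda .
\end{equation}
Both bounds use the positive function $r$ on $[0,T]$ given by
\[
r(t)^2=\frac{2-e^{-t}-e^{t-T}}{\sqrt{1-e^{-T}}}.
\]
It is bounded above and below by positive constants depending only on $T_*$. Since $r^2$ is concave, $\theta=r'/r$ is decreasing. Direct computation gives
\begin{equation}\label{ode}
\theta(0)=\tfrac12,\qquad\theta(T)=-\tfrac12,\qquad\theta'+\theta^2=\frac{r''}{r}=\frac14-r^{-4},\qquad\int_0^Tr^{-2}dt=\arccosh(e^{T/2}).
\end{equation}
Integrating $(r')^2$ by parts, we also get
\begin{equation}\label{action}
r(0)^2+\int_0^T(r'+r/2)^2dt=\int_0^Tr^{-2}dt .
\end{equation}
All error terms below are uniform in $T\ge T_*$.

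\subsection{Proof of lower bound in Theorem \ref{main2}}

Fix a small $\eps>0$. Lemmas \ref{reg}(b) and \ref{entire} give, after multiplication by a constant, an $F\in\F$ without zeros in $\overline{G_R}$ such that
\[
\|F\|^2=\lambda,\qquad\lambda\le\kappa\int_{\partial G_R}(F^*)^{-2}ds\le(1+2\eps)\lambda .
\]
The values of $F^*$ on $\partial G_R$ are all comparable, so they are of order $\sqrt{R/\lambda}$ and tend to zero. On an arc of bounded length they vary by a factor $1+o(1)$.

By Rouch\'e's theorem, the hole persists if $|f(z,t)-r(t)F(z)|<r(t)|F(z)|$ on $\partial G_R\times[0,T]$. Each coefficient solves $da=-\frac12a\,dt+dW$ with $W$ a complex Brownian motion. Adding $r(t)F$ to the path thus shifts the initial value by $r(0)F$ and the driving white noise by $(r'+r/2)F$. By the Cameron-Martin bound and (\ref{action}),
\begin{equation}\label{CM}
\PP(H(T,\overline{G_R}))\ge\exp\Big(-\lambda\int_0^Tr^{-2}dt\Big)\,\PP\big(f^*<rF^*\text{ on }\partial G_R\times[0,T]\big).
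\end{equation}

Choose $L>1/\eps$ with $\mu([0,L])\le(1+\eps)\kappa L$. Cut $\partial G_R$ into arcs of length between $L-1$ and $L$. Assuming $\eps<T_*$, cut $[0,T]$ into intervals of equal length $\eta\in[\eps/2,\eps]$. Consider the product of one arc and one interval, and let $\varrho$ be the minimum of $rF^*$ on this cell.

The law of the process $f^*$ is invariant under rigid motions and time shifts. So we may assume that the interval is $[0,\eta]$ and that the arc is contained in a curve $z(x)$, $0\le x\le L$, with $|z(x)-x|=O(L^2/R)$. In law,
\[
f^*(z,t)=e^{-t/2}\,|X'(z,1)+X(z,e^t-1)|,
\]
where $X'$ is an independent copy of $X$. Hence $f^*<\varrho$ on the cell provided that, for all $x\in[0,L]$ and $s\le e^\eta-1$,
\begin{itemize}
\item[$i.$] $|X(x,s)|\le(1-3\eps)\varrho$,
\item[$ii.$] $|X(z(x),s)-X(x,s)|\le\eps\varrho$,
\item[$iii.$] $|X'(z(x),1)|\le\eps\varrho$.
\end{itemize}
By Lemma \ref{small}, $\PP(i)\ge\exp(-(1+C\eps)\kappa L\eta\varrho^{-2})$, while $\PP(ii)$ and $\PP(iii)$ are $\exp(-o(\varrho^{-2}))$ as $R\to\infty$. We apply the correlation inequality to these three events, and then to all the cells. The last probability in (\ref{CM}) is therefore at least
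\[
\exp\Big[-(1+C\eps)\,\kappa\int_{\partial G_R}(F^*)^{-2}ds\int_0^Tr^{-2}dt\Big].
\]
With (\ref{ode}) this gives $\PP(H(T,\overline{G_R}))\ge\exp[-(2+C\eps)\lambda\arccosh(e^{T/2})]$ for large $R$. \qed

\subsection{Proof of upper bound in Theorem \ref{main2}}

From now on $\Omega$, $\DD$, $S_t$ and $I$ refer to the domain $G_R$. Its torsion function is $w_R(z)=R^2w(z/R)$, with maximum at $Rz_0$. With $Q$ as in section \ref{sec:ext}, define
\[
N(f)=\frac1\pi\int_{RQ}f^*(z)^2d^2z,\qquad A_0=\frac1\pi\int_{RQ}\langle\,\cdot\,,k_z\rangle k_z\,d^2z .
\]
The operator $A_0$ on $\F$ has eigenvalues $\sigma_j\in[0,1]$ and trace $O(R^2)$. Under $\gamma$ we have $N=\sum\sigma_j|\xi_j|^2$, where the $\xi_j$ are the standard complex Gaussian coordinates in an eigenbasis. Hence, for $0<\eps<1$,
\begin{equation}\label{Nfacts}
\|\nabla N\|^2\le4N,\qquad\int e^{(1-\eps)N}d\gamma\le e^{\tr A_0/\eps}=e^{o(\lambda)} .
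\end{equation}
The heart of the matter is the following inequality.

\begin{claim}\label{claim}
For each $\eps\in(0,1)$, all large $R$ and all $\phi\in\DD$,
\[
(1+\eps)\EE(\phi)\ge\int\Big[\frac N4+\min\Big(\frac{\lambda^2}{N},\frac\lambda\eps\Big)-\eps\lambda\Big]\phi^2d\gamma .
\]
\end{claim}

We postpone its proof and derive the upper bound by a time dependent version of Davies' method of exponential weights \cite{Da}. Let $\eps$ be small, and put
\[
\vartheta=(1-\eps)\theta,\qquad\tilde N=\min(N,\lambda/\eps),\qquad\psi_t=e^{\vartheta(t)\tilde N}S_t1 .
\]
The function $\tilde N$ is bounded and $\|\nabla\tilde N\|^2\le4\tilde N$, so multiplication by $e^{\vartheta\tilde N}$ preserves $\DD$. For $Y=\vartheta\tilde N$ we have the identity
\[
\EE(\phi,e^{2Y}\phi)=\EE(e^Y\phi)-\frac14\int\|\nabla Y\|^2e^{2Y}\phi^2d\gamma .
\]
It follows that for $t>0$,
\[
\frac12\frac d{dt}\int\psi_t^2d\gamma\le-\EE(\psi_t)+(\vartheta'+\vartheta^2)\int\tilde N\psi_t^2d\gamma .
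\]
By Claim \ref{claim} and (\ref{ode}), the right side is at most
\[
-\int\Big[(r^{-4}-C\eps)\tilde N+\frac1{1+\eps}\min\Big(\frac{\lambda^2}N,\frac\lambda\eps\Big)-\eps\lambda\Big]\psi_t^2d\gamma .
\]
The bracket is at least $(2-C\eps)\lambda r^{-2}$. For $\eps\lambda\le N\le\lambda/\eps$ this is the inequality of arithmetic and geometric means, and for other $N$ one of the first two terms exceeds $c\lambda/\eps$. Since $0\le S_t1\le1$ and $\vartheta(0)=(1-\eps)/2$, we obtain
\[
\|\psi_T\|_{L^2(\gamma)}\le\|e^{(1-\eps)N/2}\|_{L^2(\gamma)}\exp\Big[-(2-C\eps)\lambda\int_0^Tr^{-2}dt\Big].
\]
Finally $S_T1=e^{(1-\eps)\tilde N/2}\psi_T$. By (\ref{FK}), the Cauchy-Schwarz inequality and (\ref{Nfacts}),
\[
\PP(H(T,\overline{G_R}))\le\exp\big[o(\lambda)-(2-C\eps)\lambda\arccosh(e^{T/2})\big].
\]
As $\eps$ is arbitrary, this is the upper bound. \qed

\subsection{Proof of Claim \ref{claim}}

The term $N/4$ will come from the directions $k_z$ with $z\in RQ$. The term $\lambda^2/N$ will come from directions attached to the boundary, which are almost orthogonal to the former.

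Call $f$ {\it good} if it has no zeros in $\overline{G_R}$ and $f^*(Rz_0)^2+I(f)\le R^2\Lambda$. By (\ref{confine}) and Lemma \ref{hardy}, for large $R$ and $\phi\in\DD$,
\begin{equation}\label{bad}
36\,\EE(\phi)\ge\int\big(R^2\Lambda\,1_{\{f\text{ not good}\}}-2\big)\phi^2d\gamma .
\end{equation}
For good $f$ let $U_f=\log f^*-w_R$, a harmonic function in $G_R$. If $z\in G_R$ and $\dist(z,\partial G_R)\ge R^{-2}$, the Poisson kernel of $G_R$ at $z$ is at most $CR^2$, while at $Rz_0$ it is at least $c/R$. Jensen's inequality gives, for such $z$,
\begin{equation}\label{Ulow}
e^{-2U_f(z)}\le CR^3I(f)\le CR^5\Lambda .
\end{equation}
We use the scales
\[
y_0=R^{-5/4},\qquad y=R^{-3/4},\qquad d=\lceil\log^2R\rceil,\qquad\ell=R\Lambda^{-1/2}.
\]
Parametrize each component of $\partial G_R$ by arclength $s$, and let $x(s)$ be the point at distance $y_0+y$ along the inner normal at $s$.

The first lemma replaces the condition that $f+h$ be zero free by a polynomial inequality for $h$. As with Faber polynomials, the polynomial is extracted from the expansion of a logarithm.

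\begin{lemma}\label{faber}
For each good $f$ and each $s$ there is a holomorphic polynomial $P$ of degree $d$ on $\F$ with the following properties.
\begin{itemize}
\item[(a)] If $\|h\|\le2\ell$ and $f+h\in\Omega$, then $|P(h)|\le\frac12$.
\item[(b)] The part of $P$ of degree $d$ has modulus $e^{-dt}h^*(x(s))^d$, where $t=U_f(x(s))+o(1)$ uniformly in $f$ and $s$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x_0$ be the boundary point with parameter $s$, and $n\in\C$ the inner unit normal there. Use the coordinate $\xi$ defined by $z=x_0+n(y_0+\xi)$, so that $x(s)$ is the point $\xi=y$. The curvature of $\partial G_R$ is $O(1/R)$. Hence the rectangle
\[
-y_0/2\le\Re\xi\le3R^{-1/2},\qquad|\Im\xi|\le2R^{-1/4}
\]
lies in $G_R$, at distance at least $R^{-2}$ from the boundary. By Hopf's lemma $\beta=|\nabla w_R(x_0)|$ is of order $R$. The Hessian of $w_R$ is bounded, so on the rectangle
\begin{equation}\label{linear}
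w_R=\beta\Re\xi+O(R^{-1/4}).
\end{equation}
Put $u=-h/f$ and $\Psi_d=\sum_{1\le j<d}u^j/j$, and let $h$ be as in (a). Since $h^*\le\|h\|$, (\ref{Ulow}) and (\ref{linear}) show that on the rectangle
\[
|u|\le q:=R^4e^{-\beta\Re\xi}.
\]
As $u$ omits the value $1$, the function $\Psi=-\log(1-u)$ is holomorphic there. We take the branch which equals $\sum_{j\ge1}u^j/j$ where $q\le\frac12$.

Let $\mathcal B=\{0\le\Re\xi\le R^{-1/2},\ |\Im\xi|\le R^{-1/4}\}$. We have $\Re(-\Psi)\le C\log R$ on the larger rectangle, and $|\Psi|\le1$ on the right side of $\mathcal B$. Apply the Borel-Carath\'eodory inequality in the disks of radius $R^{-1/2}+y_0/2$ centered on that side. It gives $|\Psi|\le CR^{3/4}\log R\le R$ on $\mathcal B$. Consequently
\begin{equation}\label{rem}
|\Psi-\Psi_d|\le R^{5d}e^{-d\beta\Re\xi}\qquad\text{on }\mathcal B .
\end{equation}
Indeed, the left side is at most $q^d$ where $q\le\frac12$, and at most $(R+d)(2q)^d$ elsewhere.

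By Cauchy's formula $(\Psi-\Psi_d)(y)=\oint_{\partial\mathcal B}(\Psi-\Psi_d)\mathcal K\,d\xi$, where
\[
\mathcal K(\xi)=\frac{\exp\big[(d\beta-1/y)(\xi-y)+R(\xi-y)^2\big]}{2\pi i(\xi-y)} .
\]
On $\partial\mathcal B$ we have
\[
|\mathcal K|\le R\,e^{d\beta(\Re\xi-y)}\exp\big[-\Re\xi/y-R(\Im\xi)^2\big].
\]
Let $\mathcal L$ be the side $\Re\xi=0$. On the other three sides the last factor is at most $e^{-R^{1/4}}$. Since $d\log R=O(\log^3R)$, (\ref{rem}) shows that those sides contribute $o(e^{-d\beta y})$. On $\mathcal L$ we have $|\int_{\mathcal L}\Psi\mathcal K\,d\xi|\le2R^{7/4}e^{-d\beta y}$. Finally $\beta y\ge cR^{1/4}$, so
\[
|(\Psi-\Psi_d)(y)-u(y)^d/d|\le q(y)^{d+1}=o(e^{-d\beta y}).
\]
These three estimates show that
\[
P(h)=\frac{e^{d\beta y}}{R^2}\Big(\frac{u(y)^d}d+\int_{\mathcal L}\Psi_d\,\mathcal K\,d\xi\Big)
\]
satisfies (a). The integral is a polynomial in $h$ of degree less than $d$. So (b) holds with $t=\log f^*(x(s))-\beta y+d^{-1}\log(dR^2)$, and this equals $U_f(x(s))+o(1)$ by (\ref{linear}).
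\end{proof}

Now fix $\delta>0$ and an integer $m$, both independent of $R$, and let $\mu_*=\mu(\{\delta,\dots,m\delta\})$. Let $V^0$ be the span of $k_\delta,\dots,k_{m\delta}$, with the forms $l_i=\langle\,\cdot\,,k_{i\delta}\rangle$. The processes $X(i\delta,\cdot)$ are the values of these forms along a Brownian motion in $V^0$ with generator $\frac14\Delta$. Hence $\lambda_1(\Sigma(0))=\mu_*$. Let $p_1,\dots,p_m$ be the weights given by Lemma \ref{convex} for $V^0$. Define
\[
W_s(f)=\exp\Big(-2\sum_{i=1}^mp_iU_f(x(s+i\delta))\Big)
\]
for good $f$, and $W_s(f)=0$ otherwise. Let $\Pi_s$ be the projection onto the span $V_s$ of the vectors $k_{x(s+i\delta)}$, $1\le i\le m$.

\begin{lemma}\label{slice}
Uniformly in $s$ and $\phi\in\DD$,
\[
\frac14\int\|\Pi_s\nabla\phi\|^2d\gamma\ge\int\big[(1-o(1))\mu_*W_s-C_m\ell^{-2}\big]\phi^2d\gamma .
\]
\end{lemma}

\begin{proof}
After a rigid motion, the points $x(s+i\delta)$ are within $o(1)$ of the points $i\delta$. Now $\langle k_z,k_\zeta\rangle=e^{-|z-\zeta|^2/2+i\Im(\bar z\zeta)}$, so a rigid motion changes the Gram matrix only as multiplying the vectors by unimodular numbers would. With suitable such factors, the Gram matrix of the $k_{x(s+i\delta)}$ therefore tends to the invertible matrix $\Gamma$ of Lemma \ref{grid}, uniformly in $s$. The linear map $V_s\to V^0$ which matches the corresponding forms has distortion $1+o(1)$. It changes $\lambda_1$ of every set by a factor $1+o(1)$.

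For good $f$, let $P_i$ be the polynomial of Lemma \ref{faber} at $s+i\delta$, restricted to $V_s$. Lemmas \ref{polya} and \ref{convex} give
\begin{equation}\label{local}
\lambda_1(\{h\in V_s:|P_i(h)|<1\ \forall i\})\ge(1-o(1))\mu_*W_s(f).
\end{equation}

We localize by averaging over translates of a cutoff, as in Lieb \cite{Li}. Fix a slice $g+V_s$ and let $\psi$ be as in (\ref{ground}). Choose a smooth real $\chi$ on $V_s$, supported in the ball of radius $\ell$, with $\int\chi^2=1$ and $\int\|\nabla\chi\|^2\le C_m\ell^{-2}$. With $\chi_a=\chi(\cdot-a)$,
\begin{equation}\label{IMS}
\iint\|\nabla(\chi_a\psi)\|^2dh\,da\le\int\big(\|\nabla\psi\|^2+C_m\ell^{-2}\psi^2\big)dh .
\end{equation}
Suppose that $f=g+h_1$ is good for some $h_1$ in the support of $\chi_a$. By Lemma \ref{faber}(a), $\chi_a\psi$ vanishes almost everywhere outside the compact set $h_1+\{|P_i|\le\frac12\ \forall i\}$. So its Rayleigh quotient is bounded below by (\ref{local}). This holds for every such $h_1$, whence
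\[
\frac14\int\|\nabla(\chi_a\psi)\|^2dh\ge(1-o(1))\mu_*\int W_s(g+h)\chi_a^2\psi^2dh .
\]
Integrate over $a$, use (\ref{IMS}) and (\ref{ground}), and integrate over $g$. The term $2m$ in (\ref{ground}) is absorbed because $\ell\to0$.
\end{proof}

\begin{lemma}\label{average}
Uniformly over good $f$, we have $N(f)\int_{\partial G_R}W_s(f)\,ds\ge(1-o(1))J_R(G)$.
\end{lemma}

\begin{proof}
The function $U(z)=U_f(Rz)+\frac12\log\Lambda$ is admissible, and $U(z_0)\le\log R$ because $f$ is good. Let $\sigma$ denote arclength on $\partial G$, and put
\[
b_0(\sigma)=U(x(R\sigma)/R),\qquad b(\sigma)=\sum_ip_i\,b_0(\sigma+i\delta/R).
\]
Thus $b_0$ gives the values of $U$ on the boundary of the inner parallel domain of $G$ at distance $(y_0+y)/R\le1/R$. By (\ref{Ulow}), $b_0\ge-C\log R$.

Fix a pole in $Q$. The Green functions of $G$ and of the parallel domain differ by a harmonic function whose boundary values on the latter are $O(1/R)$ in $C^3$. By Schauder estimates the two Poisson kernels, as densities in $\sigma$, differ by $O(1/R)$, uniformly in the pole. The bound $U(z_0)\le\log R$ now gives $\int|b_0|\,d\sigma=O(\log R)$. It follows that $U-\mathcal Pb_0=O(R^{-1}\log R)$ on $Q$. Since the Poisson kernel is Lipschitz in $\sigma$, the same bound holds for $\mathcal Pb_0-\mathcal Pb$. So Lemma \ref{reg}(c) applies, and
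\[
N(f)\int_{\partial G_R}W_s(f)\,ds=\frac{R^3Z_R}\pi\int_Qe^{2U}d\nu_R\int_{\partial G}e^{-2b}d\sigma\ge(1-o(1))J_R(G).\qedhere
\]
\end{proof}

\begin{lemma}\label{orth}
Given $\delta,\eta>0$, for every sufficiently large fixed $m$ we have, as $R\to\infty$,
\[
\Big\|A_0+\frac1{(1+\eta)m\delta}\int_{\partial G_R}\Pi_s\,ds\Big\|\le1+o(1).
\]
\end{lemma}

\begin{proof}
For finitely many nonnegative operators $T_i$, the sum $\sum T_i$ has the same norm as the block matrix $(T_i^{1/2}T_j^{1/2})$. Schur's test gives
\begin{equation}\label{schur}
\Big\|\sum T_i\Big\|\le\max_i\sum_j\|T_i^{1/2}T_j^{1/2}\| .
\end{equation}
Consider one component of $\partial G_R$. For large $R$ the Gram matrix of the vectors spanning $V_s$ is at least $c_\delta/2$. Also $|x(s)-x(s')|$ is at least a constant times the arc distance between $s$ and $s'$. So if this arc distance is $m\delta+a$ with $a\ge0$, then
\[
\|\Pi_s\Pi_{s'}\|\le\frac2{c_\delta}\sum_{i,j}e^{-|x(s+i\delta)-x(s'+j\delta)|^2/2}\le\frac4{c_\delta}\sum_{i,j\ge0}e^{-c(a+(i+j)\delta)^2}\le C_\delta e^{-ca^2},
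\]
with constants independent of $m$. Choose $L\in[m\delta+\sqrt m,\,m\delta+\sqrt m+1]$ so that the length of the component is a multiple of $L$. By (\ref{schur}), $\|\sum_j\Pi_{s+jL}\|\le1+C_\delta e^{-cm}$, where the sum runs once around the component. Integrating over $s\in[0,L]$, we see that the integral of $\Pi_s$ over the component has norm at most $L(1+C_\delta e^{-cm})$. This is at most $(1+\eta)m\delta$ if $m$ is large.

The operator in the lemma is thus $A_0+A_1+\cdots$, with one further term for each boundary component, and each term has norm at most $1$. Different terms are built from vectors $k_z$ at points at least $cR$ apart. So $\|A_i^{1/2}A_j^{1/2}\|^2\le\tr(A_iA_j)=O(e^{-cR^2})$ for $i\ne j$. A second use of (\ref{schur}) finishes the proof.
\end{proof}

We can now prove Claim \ref{claim}. By Lemma \ref{grid} we may choose $\eta$, then $\delta$, then $m$, so that Lemma \ref{orth} applies and
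\[
\frac{\mu_*}{(1+\eta)m\delta}\ge\frac\kappa{1+\eps/4}.
\]
Evaluate the quadratic form of the operator in Lemma \ref{orth} at $\nabla\phi$ and integrate against $\gamma$. We bound the contribution of $A_0$ by integrating the second inequality of (\ref{confine}) over $RQ$, and the rest by Lemmas \ref{slice} and \ref{average}. The result is
\[
(1+o(1))\EE(\phi)\ge\int\Big[\frac N4+\frac{1-o(1)}{1+\eps/4}\,\frac{\lambda^2}N\,1_{\{f\text{ good}\}}-O(R^2+R\ell^{-2})\Big]\phi^2d\gamma .
\]
By (\ref{size}), $R^2+R\ell^{-2}=R^2+\Lambda/R=o(\lambda)$ and $R^2\Lambda/\lambda\to\infty$. Multiplying the last display by $1+\eps/2$ and adding $\eps/144$ times (\ref{bad}) gives the claim. \qed

\section{Proofs of the estimates for Brownian motion}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{small}]
Let $p(T)$ be the probability in (\ref{kappa}). Independence of increments and Anderson's inequality give $p(T+T')\le p(T)p(T')$. Hence the limit $\mu(E)$ exists and equals $\sup_T(-T^{-1}\log p(T))$. Brownian scaling gives (\ref{sm1}). The number $\mu(\{0\})$ is $\lambda_1$ of the unit disk, so it is finite and positive.

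Let $e_n$ be bounded functions on a set, with $\sigma=\sum\|e_n\|_\infty^{1/2}<\infty$. If $|B_n(t)|\le\varrho\sigma^{-1}\|e_n\|_\infty^{-1/2}$ for all $n$, then $\|\sum B_n(t)e_n\|_\infty\le\varrho$. We use independence, (\ref{sm1}) for $E=\{0\}$, and $\PP(|B_n(1)|\le a)=1-e^{-a^2}\ge e^{-C/a}$. This gives
\[
\PP\Big(\sup_{t\le T}\Big\|\sum B_n(t)e_n\Big\|_\infty\le\varrho\Big)\ge e^{-C\sigma^4T/\varrho^2},\qquad
\PP\Big(\Big\|\sum B_n(1)e_n\Big\|_\infty\le\varrho\Big)\ge e^{-C\sigma^2/\varrho}.
\]
On a bounded set the $C^1$ norms of $e_n(z)=z^ne^{-|z|^2/2}/\sqrt{n!}$ decay faster than exponentially. This proves $\mu(E)<\infty$ and (\ref{sm3}). For the functions $e_n(z(x))-e_n(x)$ we have $\sigma^2\le C_L\delta$, which proves (\ref{sm2}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{grid}]
The Toeplitz matrix $\Gamma$ has symbol $\sum_ne^{-\delta^2n^2/2}e^{in\theta}$, which is strictly positive by Poisson summation. Take $c_\delta$ to be its minimum.

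By the correlation inequality and stationarity in $x$, the increasing function $L\mapsto\mu([0,L])$ is subadditive. So $\kappa$ exists and equals $\inf_L\mu([0,L])/L<\infty$. The process $(X(i,t))_{1\le i\le m}$ has the law of $\sqrt{c_1}\,(B_i(t))_{1\le i\le m}$ plus an independent Gaussian process. Anderson's inequality gives $\mu([0,m])\ge c_1m\,\mu(\{0\})$, so $\kappa>0$.

Let $1/\delta$ and $L=m\delta$ be integers, and let $\eta\in(0,1)$. Require $|X|\le1-\eta$ on the grid. On each of the $L$ unit intervals require also that $X$ be within $\eta$ of its value at the next grid point to the right. Together these force $|X|\le1$ on $[0,L]$. By (\ref{sm1}), (\ref{sm2}), stationarity and the correlation inequality,
\[
\kappa L\le\mu([0,L])\le(1-\eta)^{-2}\mu(\{\delta,\dots,m\delta\})+CL\delta^2/\eta^2 .
\]
Take first $\eta$ and then $\delta$ small.
\end{proof}

The remaining two lemmas rest on the Ohsawa-Takegoshi theorem with the sharp constant, due to B\l ocki \cite{Bl} and Guan and Zhou \cite{GZ}. We use the following case of \cite[Theorem 3.1]{BL}, in which $\gamma_n$ is the standard Gaussian measure on $\C^n$.

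\medskip\noindent{\it Let $D\subset\{|\zeta|<a\}\times\C^n$ be a pseudoconvex domain with fibers $D_\zeta\subset\C^n$, and let $D_0\ne\emptyset$. There is a holomorphic function $\Phi$ on $D$ with $\Phi(0,\cdot)=1$ and}
\begin{equation}\label{OT}
\frac1{\pi a^2}\int_{|\zeta|<a}\int_{D_\zeta}|\Phi(\zeta,x)|^2d\gamma_n(x)\,d^2\zeta\le\gamma_n(D_0).
\end{equation}

\begin{proof}[Proof of Lemma \ref{polya}]
Let $q_j$ be finitely many polynomials on $\C^n$ of degree at most $d$, with parts $\hat q_j$ of degree $d$. We first show that
\begin{equation}\label{drop}
\gamma_n(|q_j|<1\ \forall j)\le\gamma_n(|\hat q_j|<1\ \forall j).
\end{equation}
This is an analogue of P\'olya's bound for the area of a lemniscate. The functions $\zeta^dq_j(x/\zeta)$ are homogeneous polynomials in $(\zeta,x)$. So
\[
D=\{(\zeta,x):|\zeta|<2,\ |\zeta^dq_j(x/\zeta)|<1\ \forall j\}
\]
is a pseudoconvex domain, stable under multiplication by scalars of modulus at most one. With $g(\zeta)=\gamma_n(D_\zeta)$, (\ref{drop}) says that $g(1)\le g(0)$.

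The mean of $|\Phi|^2$ over each circle $\{e^{i\theta}(\zeta,x)\}$ in $D$ is at least $|\Phi(0,0)|^2=1$, and the measure in (\ref{OT}) is invariant under these rotations. So the mean of $g$ over $\{|\zeta|<2\}$ is at most $g(0)$. We now use the tensor power trick, as B\l ocki did for a related estimate \cite{Bl2}. Applied to $k$ copies of the polynomials in disjoint sets of variables, the same argument shows that the mean of $g^k$ is at most $g(0)^k$. Letting $k\to\infty$ gives $g\le g(0)$ almost everywhere. By Fatou's lemma $g$ is lower semicontinuous, so $g(1)\le g(0)$.

Let $B$ be Brownian motion in $V$ with generator $\frac14\Delta$, started at $0$. The set $\Sigma=\{|P_i|<1\ \forall i\}$ is bounded, because the $l_i$ have no common zero other than $0$. Fix $h_0\in\Sigma$. For finitely many times $s_k$, the $P_i(h_0+B(s_k))$ are polynomials in the normalized increments of $B$. Their parts of degree $d$ have modulus $e^{-dt_i}|l_i(B(s_k))|^d$. Applying (\ref{drop}) and letting the times become dense, we get
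\[
\PP(h_0+B(s)\in\Sigma\ \ \forall s\le T)\le\PP(B(s)\in\overline{\Sigma(t)}\ \ \forall s\le T).
\]
As $T\to\infty$, the exponential decay rate of the left side is $\lambda_1$ of the component of $\Sigma$ containing $h_0$. That of the right side is $\lambda_1(\Sigma(t))$, since $\overline{\Sigma(t)}\subset(1+\eta)\Sigma(t)$ for all $\eta>0$. As $h_0$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{convex}]
For finitely many complex linear forms $q_j$ on $\C^n$, the positive continuous function $g(t)=\gamma_n(|q_j|<e^{t_j}\ \forall j)$ is log-concave. This is a known consequence of Berndtsson's complex Pr\'ekopa theorem \cite{Be}; see Cordero-Erausquin \cite{CE} and Rotem \cite{Rt} for closely related statements. We include a derivation from (\ref{OT}), by the argument of \cite{GZ}.

Fix real vectors $t,v$ and $a>0$. Let $D=\{|\zeta|<a,\ |q_j(x)e^{-t_j-\zeta v_j}|<1\ \forall j\}$. Averaging over circles within each fiber shows that the inner integral in (\ref{OT}) is at least $|\Phi(\zeta,0)|^2g(t+v\Re\zeta)$. By Jensen's inequality and the subharmonicity of $\log|\Phi(\zeta,0)|$, the mean of $\log g(t+v\Re\zeta)$ over $\{|\zeta|<a\}$ is at most $\log g(t)$. As $t$ and $a$ are arbitrary, $\log g(t+v\Re\zeta)$ is superharmonic in $\zeta$, and so concave in $\Re\zeta$.

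Apply this to the forms $l_i(B(s_k))$, let the times become dense in $[0,T]$, and let $T\to\infty$. We find that $\lambda_1(\Sigma(t))$ is a convex function of $t$. It is nonincreasing in each $t_i$, and adding a constant $c$ to every $t_i$ multiplies it by $e^{-2c}$. A subgradient at $0$ therefore has the form $-2\lambda_1(\Sigma(0))\,p$ with $p_i\ge0$ and $\sum p_i=1$. This proves the lemma when $\sum p_it_i=0$. The general case follows by adding a constant to every $t_i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} T. W. Anderson, The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities, {\it Proc. Amer. Math. Soc.} {\bf 6} (1955).

\bibitem{Be} B. Berndtsson, Prekopa's theorem and Kiselman's minimum principle for plurisubharmonic functions, {\it Math. Ann.} {\bf 312} (1998).

\bibitem{BL} B. Berndtsson and L. Lempert, A proof of the Ohsawa-Takegoshi theorem with sharp estimates, {\it J. Math. Soc. Japan} {\bf 68} (2016); arXiv:1407.4946.

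\bibitem{Bl} Z. B\l ocki, Suita conjecture and the Ohsawa-Takegoshi extension theorem, {\it Invent. Math.} {\bf 193} (2013).

\bibitem{Bl2} Z. B\l ocki, A lower bound for the Bergman kernel and the Bourgain-Milman inequality, in {\it Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2116, Springer, 2014.

\bibitem{Bo} V. I. Bogachev, {\it Gaussian Measures}, Amer. Math. Soc., 1998.

\bibitem{CE} D. Cordero-Erausquin, Santal\'o's inequality on $\C^n$ by complex interpolation, {\it C. R. Math. Acad. Sci. Paris} {\bf 334} (2002).

\bibitem{Da} E. B. Davies, Explicit constants for Gaussian upper bounds on heat kernels, {\it Amer. J. Math.} {\bf 109} (1987).

\bibitem{GN} S. Ghosh and A. Nishry, Gaussian complex zeros on the hole event: the emergence of a forbidden region, {\it Comm. Pure Appl. Math.} {\bf 72} (2019).

\bibitem{GZ} Q. Guan and X. Zhou, A solution of an $L^2$ extension problem with an optimal estimate and applications, {\it Ann. of Math.} {\bf 181} (2015).

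\bibitem{Ho} J. B. Hough, Large deviations for the zero set of an analytic function with diffusing coefficients, arXiv:math/0510237.

\bibitem{Li} E. H. Lieb, On the lowest eigenvalue of the Laplacian for the intersection of two domains, {\it Invent. Math.} {\bf 74} (1983).

\bibitem{ML} L. G. Makar-Limanov, Solution of Dirichlet's problem for the equation $\Delta u=-1$ in a convex region, {\it Math. Notes} {\bf 9} (1971).

\bibitem{Ni} A. Nishry, Asymptotics of the hole probability for zeros of random entire functions, {\it Int. Math. Res. Not.} (2010); arXiv:0903.4970.

\bibitem{NW} A. Nishry and A. Wennman, The forbidden region for random zeros: appearance of quadrature domains, arXiv:2009.08774.

\bibitem{PV} Y. Peres and B. Vir\'ag, Zeros of the i.i.d.\ Gaussian power series: a conformally invariant determinantal process, {\it Acta Math.} {\bf 194} (2005).

\bibitem{Rt} L. Rotem, A letter: the log-Brunn-Minkowski inequality for complex bodies, arXiv:1412.5321.

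\bibitem{Ro} T. Royen, A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions, {\it Far East J. Theor. Stat.} {\bf 48} (2014).

\bibitem{Si} B. Simon, A canonical decomposition for quadratic forms with applications to monotone convergence theorems, {\it J. Funct. Anal.} {\bf 28} (1978).

\bibitem{ST} M. Sodin and B. Tsirelson, Random complex zeroes, III. Decay of the hole probability, {\it Israel J. Math.} {\bf 147} (2005).

\bibitem{St} S. Steinerberger, Topological bounds on Fourier coefficients and applications to torsion, {\it J. Funct. Anal.} {\bf 274} (2018).

\bibitem{Wi} H. Widom, Extremal polynomials associated with a system of curves in the complex plane, {\it Adv. Math.} {\bf 3} (1969).

\end{thebibliography}

\end{document}
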